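\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Sh}{\widehat{\mathcal{S}}}
\newcommand{\Vc}{\overline{\mathcal{V}}_c}
\newcommand{\Uh}[1]{\mathrm{U}_h(\widehat{#1}_N)}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
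\DeclareMathOperator{\qdet}{qdet}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Modules for the trigonometric quantum affine vertex algebra]
{On the modules for the trigonometric quantum affine vertex algebra: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Quantum affine algebra, Quantum vertex algebra, $\phi$-Coordinated module, Normal-ordered product}
\subjclass[2020]{17B37, 17B69}

\begin{abstract}
We give a short proof of Ko\v{z}i\'{c}'s theorem that the restricted level $c$ modules for the quantum affine algebra of $\gl_N$ or $\sll_N$ are the $\phi$-coordinated modules for the corresponding Etingof--Kazhdan quantum vertex algebra, and that the two structures have the same submodules. We reduce the module axioms to the requirement that three explicit matrices be expansions of a single one. Both directions of the theorem follow from this criterion.
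\end{abstract}

\maketitle

\section*{Introduction}

Restricted modules for an affine Lie algebra at a fixed level are the same as modules for the universal affine vertex algebra; see I.~Frenkel and Zhu \cite{FZ}. The search for a quantum version of this theory goes back to I.~Frenkel and Jing \cite{FJ}. Etingof and Kazhdan \cite{EK} defined quantum vertex algebras and attached one, $\Vc(\g_N)$, to the trigonometric $R$-matrix of type $A$. Li \cite{Li} then introduced {\em $\phi$-coordinated modules}. For $\phi(z_2,z_0)=z_2e^{z_0}$, they relate the additive variables of a vertex algebra to the multiplicative variables of a quantum affine algebra.

Ko\v{z}i\'{c} \cite{K} connected these notions with the quantum affine algebra $\Uh{\g}$. He used Ding's presentation \cite{D}, whose generators form the {\em quantum current} $\Lc(x)$ of Reshetikhin and Semenov-Tian-Shansky \cite{RS}. In the statement below, $T^+(u)$ is the generator matrix of $\Vc(\g_N)$ and $\Lc_{[n]}$ is the normal-ordered product of $n$ currents.

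\begin{mthm}[\cite{K}]
Let $\g_N$ be $\gl_N$ or $\sll_N$, let $c\in\CC$ and $\phi(z_2,z_0)=z_2e^{z_0}$.
\begin{enumerate}
\item Every restricted $\Uh{\g}$-module $W$ of level $c$ carries a unique $\phi$-coordinated $\Vc(\g_N)$-module structure satisfying, for all $n\geqslant1$,
\begin{equation}\label{formula}
Y_W\big(T_1^+(u_1)\cdots T_n^+(u_n)\vac,z\big)=\Lc_{[n]}(ze^{u_1},\dots,ze^{u_n}).
\end{equation}
\item Every $\phi$-coordinated $\Vc(\g_N)$-module $(W,Y_W)$ carries a unique restricted level $c$ $\Uh{\g}$-module structure satisfying
\begin{equation}\label{back}
\Lc(z)=Y_W(T^+(0)\vac,z).
\end{equation}
\item A topologically free $\CC[[h]]$-submodule of $W$ is a submodule for one of these structures if and only if it is a submodule for the other.
\end{enumerate}
\end{mthm}

The proof in \cite[Sect.~3]{K}, the only one known to us, consists of fifteen lemmas. It bounds the poles of the normalizing functions, checks weak associativity and locality by separate calculations with crossing symmetry, and obtains the converse from Li's Jacobi-type identity. Related results have since been found in types $B$, $C$, $D$ \cite{K2}, for quantum vertex algebras of FRT-type \cite{BBK} and for deformed modules \cite{BJK,BK}. Correspondences based on Drinfeld currents, which involve differently constructed quantum vertex algebras, are given in \cite{JKLT,Kong}.

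We replace those calculations by a single criterion, Proposition \ref{criterion}. Once $z_1-z_2$ is inverted, each module axiom says that a certain map vanishes, and this map is linear over a ring containing the entries of the $R$-matrix. The axiom can therefore be tested on any generators over that ring. We choose generators which already contain the $R$-matrices of the normal-ordered product; they do generate, simply because $R\equiv1\bmod h$. On these generators the axioms become the basic properties of $\Lc_{[n]}$, and the case $n=2$ gives the converse. No crossing symmetry, delta functions or bounds on pole orders are needed.

Several ingredients have earlier sources. Formula \eqref{formula} and the properties of $\Lc_{[n]}$ in Lemma \ref{exchange} are due to Ko\v{z}i\'{c} \cite{K0,K}. We derive the latter from an associative product, which is a spectral parameter form of the twist relating RTT and reflection equation algebras; see Majid \cite{M} and Donin and Mudrov \cite{DM}. Viewing locality and associativity as three expansions of one series is standard for ordinary vertex algebras \cite[Ch.~3]{FBZ}. A version of identity \eqref{Ytau} appears in \cite[Sect.~3]{BK}.

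From \cite{K} and \cite{Li} we take only definitions. The results we quote are basic properties of the $R$-matrix, the construction of $\Vc(\g_N)$ and, for $\sll_N$, two identities for the anti-symmetrizer. All of them are also used in \cite{K}.

Section \ref{sec1} treats normal-ordered products on restricted modules, Section \ref{sec2} establishes the criterion, and Section \ref{sec3} deduces the Main Theorem.

\section{Restricted modules and normal-ordered products}\label{sec1}

Fix $N\geqslant2$ and $c\in\CC$. A $\CC[[h]]$-module is {\em topologically free} if it has the form $W=W_0[[h]]$ for a vector space $W_0$. Such a module is torsion-free and $\bigcap_kh^kW=0$. We write $W((x))_h=W_0((x))[[h]]$, and similarly for other spaces of series. As usual, $W_0((x_1,\dots,x_n))$ consists of the series in which the powers of every variable are bounded below. Tensor products are $h$-adically completed, and $\Hom$ without a subscript refers to $\CC[[h]]$-linear maps.

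\subsection{Trigonometric $R$-matrix}

Introduce the ring
\[
\Oc=\CC[x^{\pm1},(1-x)^{-1}][[h]].
\]
It is stable under $x\mapsto1/x$, and $x=e^z$ embeds it in $\CC((z))[[h]]$. Let
\begin{align*}
R^+(x)={}&(1-e^{-h}x)\sum_ie_{ii}\ot e_{ii}+e^{-h/2}(1-x)\sum_{i\ne j}e_{ii}\ot e_{jj}\\
&+(1-e^{-h})\,x\sum_{i>j}e_{ij}\ot e_{ji}+(1-e^{-h})\sum_{i<j}e_{ij}\ot e_{ji},
\end{align*}
where $e_{ij}\in\End\CC^N$ are the matrix units. Define $f(x)\in1+x\CC[[x,h]]$ and $R(x)$ by
\[
\prod_{k=0}^{N-1}f(xe^{kh})=\frac{1-x}{1-xe^{(N-1)h}},\qquad
R(x)=\frac{\psi f(x)}{1-e^{-h}x}\,R^+(x),
\]
where $\psi\in1+h\CC[[h]]$. By \cite[Prop.~2.1]{KM} and its proof, which go back to \cite{EK4,FR}, the entries of $R(x)$ lie in $\Oc$ and have no pole at $x=0$, and $\psi$ can be fixed so that
\begin{equation}\label{Rprops}
R(x)\equiv1\bmod h\qquad\text{and}\qquad R_{12}(x)R_{21}(1/x)=1.
\end{equation}
The $R$-matrix also satisfies the Yang--Baxter equation.

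A {\em word} is a finite, possibly empty, sequence of distinct indices. Each index $i$ labels a copy of $\End\CC^N$ and a variable $x_i$. Words $I,J,K$ occurring together are disjoint, and $IJ$ is their concatenation. Set
\[
R_{ij}=R_{ij}(x_i/x_j),\qquad R'_{ij}=R_{ij}(e^{-hc}x_i/x_j),\qquad
R_{I,J}=\prod_{i\in I}^{\longrightarrow}\prod_{j\in J}^{\longleftarrow}R_{ij},
\]
and define $R'_{I,J}$ in the same way. Then $R_{IJ,K}=R_{I,K}R_{J,K}$ and $R_{I,JK}=R_{I,K}R_{I,J}$. Iterating the Yang--Baxter equation gives
\begin{equation}\label{YBE}
R_{I,J}\,R_{I,K}\,R_{J,K}=R_{J,K}\,R_{I,K}\,R_{I,J}.
\end{equation}
By rescaling variables, we may put primes on all factors in \eqref{YBE} which involve $I$, or on all which involve $K$. In this section, $R_{ij}$ and $R'_{ij}$ are expanded in nonnegative powers of $x_i/x_j$.

\subsection{Restricted modules}

The algebra $\Uh{\gl}$ of \cite{D,K} is generated by elements $\lambda_{ij}^{(r)}$ and a central element, which acts as the level. Its defining relation is \eqref{qc} below, and it is completed so that the infinite sums in this relation make sense. We need only its restricted modules, on which these sums converge $h$-adically, so we describe them directly.

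A {\em restricted $\Uh{\gl}$-module of level $c$} is a topologically free module $W$ with a series
\[
\lambda(x)=\sum_{i,j=1}^N\sum_{r\in\mathbb{Z}}e_{ij}\ot\lambda_{ij}^{(r)}x^{-r-1}\in\End\CC^N\ot\Hom(W,W((x))_h)
\]
such that $\Lc(x)=1-h\lambda(x)$ satisfies
\begin{equation}\label{qc}
\Lc_1\,R'_{21}\,\Lc_2\,R_{21}^{-1}=R_{12}^{-1}\,\Lc_2\,R'_{12}\,\Lc_1,
\qquad\text{where }\Lc_i=\Lc_i(x_i).
\end{equation}
Define the {\em normal-ordered products} recursively by
\begin{equation}\label{Ldef}
\Lc_\emptyset=1,\qquad \Lc_{iJ}=\Lc_i\,R'_{J,i}\,\Lc_J\,R_{J,i}^{-1}.
\end{equation}
For the word $[n]=(1,\dots,n)$ this is the series $\Lc_{[n]}(x_1,\dots,x_n)$ of \cite{K}. The multiplicative $R$-matrix there lacks the factor $\psi$, which cancels in \eqref{qc} and \eqref{Ldef}.

Let $\mathfrak{S}_N$ act on $(\CC^N)^{\ot N}$ so that the transposition $(k,k+1)$ acts by $P^h_{k\,k+1}$, where
\[
P^h=\sum_ie_{ii}\ot e_{ii}+e^{h/2}\sum_{i>j}e_{ij}\ot e_{ji}+e^{-h/2}\sum_{i<j}e_{ij}\ot e_{ji}.
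\]
The normalized anti-symmetrizer acts as an idempotent $A$ of rank one. With the diagonal matrix $D=\sum_ie^{(N+1-2i)h/2}e_{ii}$, put
\[
\qdet\Lc(x)=\tr_{1,\dots,N}A\,\Lc_{[N]}(x,xe^{-h},\dots,xe^{-(N-1)h})\,D_1\cdots D_N.
\]
Lemma \ref{exchange} will justify the substitution. A {\em restricted $\Uh{\sll}$-module} is a restricted $\Uh{\gl}$-module on which $\qdet\Lc(x)=1$.

\subsection{Normal-ordered products}

Let $W$ be a restricted $\Uh{\gl}$-module of level $c$. For a word $K=(k_1,\dots,k_n)$, let $\Ec_K$ be the space of matrices on the tensor factors $K$ with entries in $\Hom(W,W((x_{k_1}))\cdots((x_{k_n}))_h)$. It is stable under multiplication by $R_{ji}^{\pm1}$ and $R'_{ji}$ whenever $i$ precedes $j$ in $K$. Hence for $X\in\Ec_I$ and $Y\in\Ec_J$ we can define
\[
X*Y=X\,R'_{J,I}\,Y\,R_{J,I}^{-1}\in\Ec_{IJ}.
\]

\begin{lem}\label{assoc}
The product $*$ is associative. Consequently,
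\begin{equation}\label{L12}
\Lc_{IJ}=\Lc_I\,R'_{J,I}\,\Lc_J\,R_{J,I}^{-1}.
\end{equation}
\end{lem}

\begin{proof}
Let $X\in\Ec_I$, $Y\in\Ec_J$ and $Z\in\Ec_K$. Then $R_{J,I}$ commutes with $Z$ and $R'_{K,I}$ commutes with $Y$. Using \eqref{YBE} twice, we get
\begin{align*}
(X*Y)*Z&=X\,R'_{J,I}\,Y\,R_{J,I}^{-1}R'_{K,J}R'_{K,I}\,Z\,R_{K,I}^{-1}R_{K,J}^{-1}\\
&=X\,R'_{J,I}\,Y\,R'_{K,I}R'_{K,J}\,Z\,R_{J,I}^{-1}R_{K,I}^{-1}R_{K,J}^{-1}\\
&=X\,R'_{J,I}R'_{K,I}\,Y\,R'_{K,J}\,Z\,R_{K,J}^{-1}R_{K,I}^{-1}R_{J,I}^{-1}=X*(Y*Z).
\end{align*}
By \eqref{Ldef}, $\Lc_K=\Lc_{k_1}*\dots*\Lc_{k_n}$, and \eqref{L12} follows.
\end{proof}

Call an operator series {\em regular} if its entries lie in $\Hom(W,W((x_{k_1},\dots,x_{k_n}))_h)$.

\begin{lem}\label{exchange}
Every $\Lc_K$ is regular. For words $I,J$ and further indices $a,b$ we have
\begin{align}
\Lc_{IabJ}&=R_{ab}^{-1}\,\Lc_{IbaJ}\,R_{ab},\label{swap}\\
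\Lc_{IJ}&=R_{I,J}^{-1}\,\Lc_J\,R'_{I,J}\,\Lc_I.\label{L21}
\end{align}
\end{lem}

\begin{proof}
Relation \eqref{qc} reads $\Lc_{ab}=R_{ab}^{-1}\Lc_{ba}R_{ab}$. In particular $\Lc_{ab}\in\Ec_{ba}$, so the product
\[
\Lc_{IabJ}=\Lc_I\,R'_{ab,I}\,\Lc_{ab}\,R_{ab,I}^{-1}\,R'_{J,Iab}\,\Lc_J\,R_{J,Iab}^{-1}
\]
may be formed in $\Ec_{IbaJ}$. The conjugation $X\mapsto R_{ab}XR_{ab}^{-1}$ fixes $\Lc_I$ and $\Lc_J$. By \eqref{qc} and \eqref{YBE}, it changes $ab$ to $ba$ in each of the other factors. This proves \eqref{swap}.

Apply $\Lc_K$ to a vector and reduce modulo $h^k$. We show that the powers of $x_a$ are bounded below, by induction on the number of indices following $a$ in $K$. If there are none, this holds because $\Lc_K\in\Ec_K$. The induction step is \eqref{swap}, since $R_{ab}^{\pm1}$ contains no negative powers of $x_a$. Thus $\Lc_K$ is regular.

Finally, use \eqref{swap} to move the indices of $I$ past $J$, starting with the last one. By regularity, all steps take place in $\Ec_{JI}$. We obtain $\Lc_{IJ}=R_{I,J}^{-1}\Lc_{JI}R_{I,J}$, and applying \eqref{L12} to $\Lc_{JI}$ gives \eqref{L21}.
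\end{proof}

Since $T^+(u)\equiv1\bmod h$, formula \eqref{formula} directly prescribes only the image of $h^n$ times a monomial of length $n$ in the generators. The next lemma allows us to divide by $h^n$, a point left implicit in \cite{K}. Divisibility conditions of this form are familiar from Drinfeld \cite[Sect.~7]{Dr}.

\begin{lem}\label{divisible}
The sum $\sum_{S\subseteq K}(-1)^{|S|}\Lc_S$ over all subsequences $S$ of $K$ is divisible by $h^{|K|}$.
\end{lem}

\begin{proof}
By \eqref{Ldef}, $\Lc_K$ is obtained from $1$ by a sequence of operations of two kinds: $X\mapsto\Lc_iX$, labeled by $\{i\}$, and $X\mapsto R'_{ji}XR_{ji}^{-1}$, labeled by $\{i,j\}$. Performing only the operations whose labels are contained in $S$ gives $\Lc_S$. Write each operation as $\mathrm{id}+\Delta$ and expand. By inclusion--exclusion, the alternating sum retains only the terms $\Delta_p\cdots\Delta_1(1)$ whose labels cover $K$.

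Each $\Delta$ contributes a factor $h$. If its label consists of two indices $i,j$ which have not occurred earlier in the term, it acts as multiplication by $R'_{ji}R_{ji}^{-1}-1$. This is divisible by $h^2$, because $R\equiv1\bmod h$ implies $R(e^{-hc}x)\equiv R(x)\bmod h^2$. So each new index contributes a factor $h$.
\end{proof}

\section{A criterion for $\phi$-coordinated modules}\label{sec2}

\subsection{Quantum affine vertex algebra}

Let $\Vc(\gl_N)$ be the $h$-adically complete associative algebra with unit $\vac$, generators $t_{ij}^{(-r)}$, $r\geqslant1$, and defining relation
\begin{equation}\label{RTT}
R^+_{12}(e^{u_1-u_2})\,T_1^+(u_1)T_2^+(u_2)=T_2^+(u_2)T_1^+(u_1)\,R^+_{12}(e^{u_1-u_2}),
\end{equation}
where $T^+(u)=1-h\,t(u)$ and $t(u)=\sum_{i,j,r}e_{ij}\ot t_{ij}^{(-r)}u^{r-1}$. Define elements $\delta_r$ by
\[
\qdet T^+(v)=\tr_{1,\dots,N}A\,T_1^+(v)\cdots T_N^+(v-(N-1)h)\,D_1\cdots D_N=\vac-h\sum_{r\geqslant0}\delta_rv^r.
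\]
The algebra $\Vc(\sll_N)$ is the quotient of $\Vc(\gl_N)$ by the closed ideal generated by all $\delta_r$. In this section, $V$ denotes either algebra.

For a word $K$ set
\[
T_K(z)=\prod_{k\in K}^{\longrightarrow}T_k^+(z+u_k),\qquad T_K=T_K(0),\qquad
t_K=\prod_{k\in K}^{\longrightarrow}t_k(u_k).
\]
The coefficients of the entries of the $t_K$ are the monomials in the generators, and
\begin{equation}\label{mobius}
h^{|K|}t_K=\sum_{S\subseteq K}(-1)^{|S|}T_S,\qquad T_K=\sum_{S\subseteq K}(-h)^{|S|}t_S.
\end{equation}
Therefore {\em a $\CC[[h]]$-linear map from $V$ to a topologically free module is determined by its values on the $T_K$.} Here and below, maps are applied to matrices of series coefficientwise.

Given words $I,J$, substitute
\begin{equation}\label{subs}
x_i=z_1e^{u_i}\quad(i\in I),\qquad x_j=z_2e^{u_j}\quad(j\in J),
\end{equation}
and put $x=z_1/z_2$. By Taylor's formula $g(xe^v)=e^{vx\partial_x}g(x)$, the matrices $R_{I,J}$, $R_{J,I}$ and their primed versions become matrices over $\Oc[[u]]$, where $u$ is the family of all $u_i,u_j$. Define matrices over $(V\ot V\ot\Oc)[[u]]$ by
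\[
\tau_{I,J}=T_I^{(1)}\,R'_{J,I}\,T_J^{(2)}\,R_{J,I}^{-1},\qquad
\sigma_{I,J}=R_{I,J}^{-1}\,T_J^{(2)}\,R'_{I,J}\,T_I^{(1)},
\]
where a superscript indicates the copy of $V$. They are patterned on \eqref{L12} and \eqref{L21}.

We now recall the construction of \cite[Lemma 2.1, Thm.~2.3]{EK}. The formula for the braiding has been rewritten using the unitarity relation in \eqref{Rprops}.

\begin{thm}[Etingof--Kazhdan]\label{EKthm}
The module $V$ is topologically free. There is an invertible series $T^*(z)\in\End\CC^N\ot\Hom(V,V((z))_h)$ such that
\begin{equation}\label{Tstar}
T_0^*(z)\,T_J=R_{0,J}(z+hc/2)^{-1}\,T_J\,R_{0,J}(z-hc/2),
\end{equation}
where $R_{0,J}(z)=\prod_{j\in J}^{\leftarrow}R_{0j}(e^{z-u_j})$. Moreover, $V$ is a quantum vertex algebra with vacuum vector $\vac$ and vertex operator map
\begin{equation}\label{Ymap}
Y(T_I,z)=T_I(z)\,T_I^*(z+hc/2)^{-1},\qquad T_I^*(z)=\prod_{i\in I}^{\longrightarrow}T_i^*(z+u_i).
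\end{equation}
Its braiding $\Sc(z)$ is the $\CC((z))[[h]]$-linear operator on $V\ot V\ot\CC((z))[[h]]$ which sends $\sigma_{I,J}|_{x=e^z}$ to $\tau_{I,J}|_{x=e^z}$.
\end{thm}

By \eqref{Tstar} and unitarity, $T_I^*(z+hc/2)\,T_J=R'_{J,I}T_JR_{J,I}^{-1}$ at $x=e^z$. Writing $Y(z)(a\ot b)=Y(a,z)b$, we conclude from \eqref{Ymap} that
\begin{equation}\label{Ytau}
Y(z)\big(\tau_{I,J}|_{x=e^z}\big)=T_I(z)\,T_J.
\end{equation}

\begin{lem}\label{generate}
Let $Q$ be an $\Oc$-module which is topologically free over $\CC[[h]]$. An $\Oc$-linear map $V\ot V\ot\Oc\to Q$ which annihilates all $\tau_{I,J}$, or all $\sigma_{I,J}$, is zero.
\end{lem}

\begin{proof}
Arrange the entries of $\tau_{I,J}$, or of $\sigma_{I,J}$, in a column. This column is obtained from the column of entries of $T_I^{(1)}T_J^{(2)}$ by applying a square matrix over $\Oc[[u]]$. By \eqref{Rprops}, that matrix is the identity modulo $h$, so it is invertible. Hence the map annihilates all $T_I^{(1)}T_J^{(2)}$, and it is zero by \eqref{mobius}.
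\end{proof}

Embed $V\ot V\ot\Oc$ in $V\ot V\ot\CC((z))[[h]]$ by $x=e^z$. The quotient is topologically free. Taking it as $Q$ in Lemma \ref{generate}, we see that $\Sc(z)$ restricts to an operator $\Sh(x)$ on $V\ot V\ot\Oc$. This operator is determined by
\begin{equation}\label{Shat}
\Sh(x)\,\sigma_{I,J}=\tau_{I,J},
\end{equation}
so it is the multiplicative braiding used in \cite{K}.

\subsection{$\phi$-Coordinated modules}

We use Li's notion \cite{Li} in the $h$-adic form of \cite[Def.~2.7]{K}.

\begin{defn}\label{phidef}
A {\em $\phi$-coordinated $V$-module} is a topologically free module $W$ with a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon V\to\Hom(W,W((z))_h)$ such that $Y_W(\vac,z)=1$ and the following two axioms hold for all $a,b\in V$ and $k\geqslant0$.

{\em Weak associativity}: there are $p\geqslant0$ and $F\in\Hom(W,W((z_1,z_2))_h)$ such that, modulo $h^k$,
\begin{align*}
(z_1-z_2)^p\,Y_W(a,z_1)Y_W(b,z_2)&\equiv F(z_1,z_2),\\
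(z_2e^{z_0}-z_2)^p\,Y_W(Y(a,z_0)b,z_2)&\equiv F(z_2e^{z_0},z_2).
\end{align*}

{\em $\Sh$-locality}: there is $p\geqslant0$ such that, modulo $h^k$,
\[
(z_1-z_2)^p\,Y_W(z_1)(1\ot Y_W(z_2))\,\Sh(z_1/z_2)(a\ot b)\equiv(z_1-z_2)^p\,Y_W(b,z_2)Y_W(a,z_1),
\]
where rational functions are expanded in $\CC((z_1))((z_2))$.
\end{defn}

As in \cite{K}, a {\em submodule} of either kind is a topologically free $\CC[[h]]$-submodule $W_1\subseteq W$ to which the structure restricts. That is, the entries of $\lambda(z)$, respectively all $Y_W(a,z)$, map $W_1$ to $W_1((z))_h$. When $W_1\cap hW=hW_1$, this just means that their coefficients preserve $W_1$.

For $W=W_0[[h]]$ consider the spaces
\begin{align*}
\Mc&=\Hom_\CC\big(W_0,W_0((z_1,z_2))\big)\big[(z_1-z_2)^{-1}\big][[h]],\\
\Hc_{12}&=\Hom_\CC\big(W_0,W_0((z_1))((z_2))\big)[[h]],\\
\Hc_{21}&=\Hom_\CC\big(W_0,W_0((z_2))((z_1))\big)[[h]],\\
\Hc_{0}&=\Hom_\CC\big(W_0,W_0((z_2))\big)((z_0))[[h]].
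\end{align*}
Let $z_1$ act on $\Hc_0$ as $z_2e^{z_0}$. Then $z_1$, $z_2$ and $z_1-z_2$ act invertibly on all four spaces, so they are $\Oc$-modules via $x=z_1/z_2$. Expanding $(z_1-z_2)^{-1}$ gives injective $\Oc$-linear maps $\iota_{12}\colon\Mc\to\Hc_{12}$ and $\iota_{21}\colon\Mc\to\Hc_{21}$, which leave regular series unchanged. The substitution $z_1=z_2e^{z_0}$ gives an $\Oc$-linear map $\iota_0\colon\Mc\to\Hc_0$.

\begin{pro}\label{criterion}
Let $Y_W(\cdot,z)\colon V\to\Hom(W,W((z))_h)$ be $\CC[[h]]$-linear, with $Y_W(\vac,z)=1$. Then $(W,Y_W)$ is a $\phi$-coordinated module if and only if for all words $I,J$ there is a matrix $M$ over $\Mc[[u]]$ such that
\begin{align}
\iota_{12}M&=Y_W(T_I,z_1)\,R'_{J,I}\,Y_W(T_J,z_2)\,R_{J,I}^{-1},\label{C12}\\
\iota_{21}M&=R_{I,J}^{-1}\,Y_W(T_J,z_2)\,R'_{I,J}\,Y_W(T_I,z_1),\label{C21}\\
\iota_{0}M&=Y_W\big(T_I(z_0)\,T_J,z_2\big).\label{C0}
\end{align}
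\end{pro}

\begin{proof}
Define $\Oc$-linear maps $Y_{12}$, $Y_{21}$, $Y_0$ from $V\ot V\ot\Oc$ to $\Hc_{12}$, $\Hc_{21}$, $\Hc_0$ by sending $a\ot b$ to
\[
Y_W(a,z_1)Y_W(b,z_2),\qquad Y_W(b,z_2)Y_W(a,z_1),\qquad Y_W(Y(a,z_0)b,z_2),
\]
respectively. Consider the induced maps
\begin{align*}
\alpha=(Y_{12},Y_0)&\colon V\ot V\ot\Oc\to(\Hc_{12}\oplus\Hc_0)/(\iota_{12},\iota_0)\Mc,\\
\beta=(Y_{12}\Sh,Y_{21})&\colon V\ot V\ot\Oc\to(\Hc_{12}\oplus\Hc_{21})/(\iota_{12},\iota_{21})\Mc.
\end{align*}
Both quotients are topologically free, since the maps $\iota$ act separately on the coefficient of each power of $h$.

Modulo $h^k$, the elements of $\Mc$ are exactly the fractions $(z_1-z_2)^{-p}F$ with $F$ regular. So weak associativity says that $\alpha(a\ot b)$ is divisible by $h^k$ for all $a,b,k$, that is, $\alpha=0$. In the same way, $\Sh$-locality says that $\beta=0$. Indeed, if its two sides agree modulo $h^k$, their common value is regular modulo $h^k$, because
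\[
W_0((z_1))((z_2))\cap W_0((z_2))((z_1))=W_0((z_1,z_2)).
\]

By Lemma \ref{generate}, the axioms are equivalent to $\alpha(\tau_{I,J})=0$ and $\beta(\sigma_{I,J})=0$ for all $I,J$. By \eqref{Ytau}, the first equation means that some $M$ satisfies \eqref{C12} and \eqref{C0}. By \eqref{Shat}, the second means that some $M$ satisfies \eqref{C12} and \eqref{C21}. The two matrices coincide since $\iota_{12}$ is injective.
\end{proof}

\section{Proof of the Main Theorem}\label{sec3}

Let $V=\Vc(\gl_N)$. The first two subsections prove the theorem for $\gl_N$, and the third deduces it for $\sll_N$. We write $\Lc_K(ze^u)$ for the result of substituting $x_k=ze^{u_k}$ in the regular series $\Lc_K$.

\subsection{From restricted to $\phi$-coordinated modules}

\begin{lem}\label{direct}
Let $W$ be a restricted $\Uh{\gl}$-module of level $c$. Then \eqref{formula} defines a unique $\phi$-coordinated $V$-module structure on $W$.
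\end{lem}

\begin{proof}
Uniqueness follows from \eqref{mobius}. For existence, first define $Y_W$ on the $h$-adically completed free algebra on the $t_{ij}^{(-r)}$ by
\[
Y_W(t_K,z)=h^{-|K|}\sum_{S\subseteq K}(-1)^{|S|}\Lc_S(ze^u).
\]
By Lemmas \ref{exchange} and \ref{divisible}, its values lie in $\Hom(W,W((z))_h)$. By \eqref{mobius}, it satisfies $Y_W(T_K,z)=\Lc_K(ze^u)$ for all $K$, including the empty word.

Canceling the scalar factor of $R$ in \eqref{swap} gives
\[
R^+_{ab}(x_a/x_b)\,\Lc_{IabJ}=\Lc_{IbaJ}\,R^+_{ab}(x_a/x_b).
\]
As $R^+$ is a polynomial, we may substitute $x_k=ze^{u_k}$. Thus $Y_W$ annihilates relation \eqref{RTT} multiplied by any $T_I$ on the left and any $T_J$ on the right. Its target is topologically free, so by \eqref{mobius} it descends to $V$.

In Proposition \ref{criterion}, take for $M$ the image of $\Lc_{IJ}$ under \eqref{subs}. Its coefficients with respect to $u$ are regular, so $\iota_{12}M=\iota_{21}M=M$. The substitution can be applied factor by factor in \eqref{L12} and \eqref{L21}, because $\Lc_I$ and $\Lc_J$ are regular and expansions of rational functions commute with Taylor's formula. This gives \eqref{C12} and \eqref{C21}. Finally, \eqref{C0} is \eqref{formula} for the word $IJ$, with $u_i$ replaced by $z_0+u_i$ for $i\in I$.
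\end{proof}

\subsection{From $\phi$-coordinated to restricted modules}

\begin{lem}\label{converse}
Let $(W,Y_W)$ be a $\phi$-coordinated $V$-module. Then \eqref{back} defines a unique restricted level $c$ $\Uh{\gl}$-module structure on $W$, and \eqref{formula} holds for it.
\end{lem}

\begin{proof}
As $W$ is torsion-free, \eqref{back} is equivalent to $\lambda(z)=Y_W(t(0),z)$. This gives uniqueness and shows that $\lambda(z)$ has entries in $\Hom(W,W((z))_h)$.

Let $M$ be the matrix of Proposition \ref{criterion} for $I=(1)$ and $J=(2)$, evaluated at $u_1=u_2=0$. We claim that it is regular. Write the coefficient of a power of $h$ in one of its entries as $(z_1-z_2)^{-p}F$, with $F$ regular and $p\geqslant0$ minimal. By \eqref{C0}, $\iota_0M$ has no negative powers of $z_0$. If $p>0$, then $F(z_2e^{z_0},z_2)$ therefore vanishes at $z_0=0$. So $F(z_2,z_2)=0$ and $F$ is $z_1-z_2$ times a regular series, contrary to minimality. Hence $M$ is regular and $\iota_{12}M=\iota_{21}M$. By \eqref{C12} and \eqref{C21}, this is relation \eqref{qc}.

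We prove \eqref{formula} by induction on $n$, starting from $Y_W(\vac,z)=1$. Now take $I=(1)$, $J=(2,\dots,n)$ and $u_1=0$. By \eqref{C12}, the induction hypothesis and \eqref{L12},
\[
\iota_{12}M=\Lc_{[n]}(z_1,z_2e^{u_2},\dots,z_2e^{u_n}).
\]
By Lemma \ref{exchange}, the right hand side has regular coefficients, so it equals $M$. Then \eqref{C0} is \eqref{formula} with $z_0$ in place of $u_1$.
\end{proof}

In particular, the two constructions are mutually inverse.

\begin{lem}\label{sub}
Corresponding structures on $W$ have the same submodules.
\end{lem}

\begin{proof}
A $\phi$-coordinated submodule is a $\Uh{\gl}$-submodule, since $\lambda(z)=Y_W(t(0),z)$. Conversely, a $\Uh{\gl}$-submodule $W_1$ is itself a restricted module, so Lemma \ref{direct} provides a map $Y_{W_1}$. For $w\in W_1$, the maps $a\mapsto Y_{W_1}(a,z)w$ and $a\mapsto Y_W(a,z)w$ from $V$ to $W((z))_h$ agree on all $T_K$ by \eqref{formula}. Hence they are equal, and $Y_W(a,z)w\in W_1((z))_h$.
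\end{proof}

\subsection{The $\sll_N$ case}

The conditions of Proposition \ref{criterion} have the same form for both algebras. Thus $\phi$-coordinated $\Vc(\sll_N)$-modules are precisely the $\phi$-coordinated $V$-modules for which $Y_W$ factors through $\Vc(\sll_N)$. In view of Lemmas \ref{direct}--\ref{sub}, the following lemma completes the proof of the Main Theorem.

\begin{lem}
Let $(W,Y_W)$ be a $\phi$-coordinated $V$-module. The map $Y_W$ factors through $\Vc(\sll_N)$ if and only if $\qdet\Lc(z)=1$ on $W$.
\end{lem}

\begin{proof}
Write $d=\qdet T^+(v)$. We first recall why $d$ is central and fixed by $T^*(z)$; cf.\ \cite[Prop.~3.10]{KM}. For $K=[N]$ and $u_k=v-(k-1)h$ we have the standard identities
\[
A\,T_K=T_N^+(u_N)\cdots T_1^+(u_1)\,A\qquad\text{and}\qquad A\,R_{0,K}(z)=A.
\]
The first is \cite[(3.12)]{KM}. The second is in the proof of \cite[Lemma 4.3]{FJMR}, with the normalizing factor given by \cite[Cor.~2.2]{KM}. Since $A$ is an idempotent of rank one and $D_1\cdots D_NA=A$, the first identity gives $AT_K=AT_KA=Ad$. Now multiply \eqref{Tstar} for the word $K$, and the consequence
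\[
R_{0,K}(z)\,T_0^+(z)\,T_K=T_K\,T_0^+(z)\,R_{0,K}(z)
\]
of \eqref{RTT}, by $A$ on the left. We get $T^*(z)d=d$ and $T^+(z)d=d\,T^+(z)$. As $T^*(z)\vac=\vac$, each $\delta_r$ is central in the algebra $V$ and fixed by $T^*(z)$.

By \eqref{formula}, $Y_W(d,z)=\qdet\Lc(ze^v)$. So $\qdet\Lc(z)=1$ if and only if $Y_W(\delta_r,z)=0$ for all $r$. It remains to show that in this case $Y_W$ annihilates the ideal generated by the $\delta_r$. We have $Y_W(T_I,z_1)Y_W(\delta_r,z_2)=0$, so weak associativity and \eqref{Ymap} give
\[
0=Y_W\big(Y(T_I,z_0)\delta_r,z_2\big)=Y_W\big(T_I(z_0)\,\delta_r,z_2\big).
\]
Setting $z_0=0$ and using \eqref{mobius}, we find that $Y_W$ annihilates $V\delta_r$. As the $\delta_r$ are central and $Y_W$ is $h$-adically continuous, it annihilates the closed ideal which they generate.
\end{proof}

\end{document}
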